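\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Ph}{\mathbf{\Phi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\title{\bf A Short Proof of Recovery for Compressed Sensing with Nonlinear Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blumensath showed that Iterative Hard Thresholding recovers structured signals from non-linear observations when the linearisations of the measurement map have a Restricted Isometry Property. We give a short proof of this theorem, with the same hypotheses and constants. The nearest-point inequality for the new iterate and the upper isometry bound for the step just taken contain the same cross terms with opposite signs, so we add them. No cost function, majorisation or auxiliary lemma is needed.

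The same recursion is then derived for non-linear optimisation over a union of subspaces. This gives a corrected form of Blumensath's second theorem under weaker assumptions.
\end{abstract}

\section{Introduction}

In Compressed Sensing \cite{CRT,Donoho}, a sparse vector $\x$ is to be estimated from a small number of noisy linear samples $\y=\Ph\x+\e$. The usual assumption is the \emph{Restricted Isometry Property} (RIP), which asks that $\Ph$ nearly preserve distances between sparse vectors. Under it, $\x$ can be found by Iterative Hard Thresholding (IHT) \cite{BD}. The sparse vectors can be replaced by an arbitrary subset $\A$ of a Hilbert space on which nearest points exist \cite{Bsub}. Blumensath \cite{Bnonlin} extended this theory to observations
\[
\y=\Ph(\x)+\e
\]
with a \emph{non-linear} map $\Ph$. His main theorem is the subject of this paper.

Two arguments are in common use for results of this type. The first goes through a cost function. It is due to Garg and Khandekar \cite{GK}, and is used in \cite{Bsub,Bnonlin} and, for linear observations, in \cite{GD,SH}; a compact version is in \cite[Chapter 3]{JK}. One expands the squared residual about the current iterate and majorises it, completes a square to recognise the projection, compares with the target, and undoes the square to recover the residual at the target. Residuals must then be converted back into distances. This argument needs the RIP only for differences of two points of $\A$.

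The second argument is Foucart's \cite{Foucart}. It works directly with the errors $\bu$ and $\bv$ before and after a step. Expanding the nearest-point inequality bounds $\|\bv\|^2$ by a noise term plus twice the cross term $\ip{\bu}{\bv}-\mu\ip{\Ph\bu}{\Ph\bv}$, where $\mu$ is the step size. The cross term is estimated by an operator norm or polarisation lemma (see also \cite[Appendix]{FGJR}). That lemma needs the RIP on linear combinations of $\bu$ and $\bv$, which for $s$-sparse vectors means order $3s$ rather than $2s$. It is therefore not available under the hypotheses of \cite{Bnonlin}. The recent framework of Chen and Maleki \cite{CM} for non-linear sparse recovery rests on a different hypothesis, an approximate invertibility condition that controls such terms directly.

We start as Foucart does, but observe that the cross term does not have to be estimated. The vector $\bu-\bv$ is the difference of two iterates, so the RIP applies to it, and the upper RIP bound for $\bu-\bv$ contains the same cross term with the opposite sign. One addition thus replaces both the polarisation lemma of the second argument and the passage through the cost function in the first. The hypotheses are used at the same points as in \cite{Bnonlin}, and the inequality we reach is equivalent to an intermediate one there. What we contribute is the direct derivation, which we have not seen elsewhere.

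Section~\ref{sec:cs} treats non-linear observations; the whole proof of the main theorem is in Section~\ref{sec:proof}. Section~\ref{sec:opt} treats the optimisation problem from the second part of \cite{Bnonlin}. All comments on that paper refer to the arXiv text of May 2012.

\section{Non-Linear Compressed Sensing}
\label{sec:cs}

Let $\cH$ and $\cB$ be Hilbert spaces, let $\Ph:\cH\to\cB$ be any map, and let $\y=\Ph(\x)+\e$. In complex spaces, $\ip{\cdot}{\cdot}$ denotes the real part of the inner product. Throughout, $0<\alpha\le\beta$.

\subsection{The Constraint Set}

Let $\A\subset\cH$ be a set for which there is a map $P_\A:\cH\to\A$ with
\begin{equation}
\label{eq:proj}
\|P_\A(\mathbf{h})-\mathbf{h}\|\le\|\z-\mathbf{h}\|
\qquad\text{for all }\mathbf{h}\in\cH,\ \z\in\A.
\end{equation}
Ties may be broken in any way, and in this section $\A$ needs no further structure. We fix a point $\x_\A\in\A$. The natural choice is $P_\A(\x)$, but the results hold for every choice.

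\subsection{The Algorithm and the Recovery Theorem}

For each $\z\in\A$ we are given a bounded linear operator $\Ph_\z:\cH\to\cB$, the \emph{linearisation} at $\z$, for instance the Jacobian. Starting from $\x^0\in\A$, the IHT algorithm computes
\begin{equation}
\label{eq:iht}
\x^{n+1}=P_\A\bigl(\x^n+\mu\Ph_{\x^n}^*(\y-\Ph(\x^n))\bigr).
\end{equation}
Noise, model error and linearisation error are collected in the vector
\begin{equation}
\label{eq:err}
\e_\A^n=\y-\Ph(\x^n)-\Ph_{\x^n}(\x_\A-\x^n).
\end{equation}

\begin{thm}[{Blumensath \cite[Theorem 1]{Bnonlin}}]
\label{thm:main}
Suppose that
\begin{equation}
\label{eq:rip}
\alpha\|\x_1-\x_2\|^2\le\|\Ph_\z(\x_1-\x_2)\|^2\le\beta\|\x_1-\x_2\|^2
\qquad\text{for all }\x_1,\x_2,\z\in\A,
\end{equation}
and that $\beta\le1/\mu<1.5\alpha$. Put
\[
a=\frac{2}{\mu\alpha}-2\in[0,1),\qquad b=\frac4\alpha,\qquad
\epsilon^k=b\sum_{n=0}^{k-1}a^{k-1-n}\|\e_\A^n\|^2.
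\]
Then, for every $k\ge1$,
\begin{equation}
\label{eq:main}
\|\x^k-\x_\A\|^2\le a^k\|\x^0-\x_\A\|^2+\epsilon^k.
\end{equation}
In particular, if $\x^0=\mathbf{0}$ and $\delta>0$, then
\begin{equation}
\label{eq:count}
\|\x-\x^k\|\le(1+\delta)\sqrt{\epsilon^k}+\|\x_\A-\x\|
\quad\text{whenever}\quad
k\ge\left\lceil 2\,\frac{\ln\bigl(\delta\sqrt{\epsilon^k}/\|\x_\A\|\bigr)}{\ln a}\right\rceil.
\end{equation}
\end{thm}

The condition on $k$ says that $a^{k/2}\|\x_\A\|\le\delta\sqrt{\epsilon^k}$, and is to be read in this way if a logarithm is undefined. As in \cite{Bnonlin}, it involves $k$ on both sides. For an explicit count, one may replace $\epsilon^k$ throughout \eqref{eq:count} by any upper bound.\footnote{We have removed two misprints from the statement in \cite{Bnonlin}: an extra factor $\alpha$ in the middle of \eqref{eq:rip}, and $\Ph_{\x^n}\x^n$ in place of $\Ph(\x^n)$ in \eqref{eq:iht}. Our forms are those used in the proof there. The iteration with $\Ph_{\x^n}\x^n$ is also covered, by applying the theorem to the map $\z\mapsto\Ph_\z\z$; then $\e_\A^n=\y-\Ph_{\x^n}\x_\A$.}

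When the linearisations are accurate, the error term can be made independent of the iterates.

\begin{cor}[{cf.\ \cite[Corollary 2]{Bnonlin}}]
\label{cor:main}
Suppose in addition that
\begin{equation}
\label{eq:lin}
\|\Ph(\x_1)-\Ph(\x_2)-\Ph_{\x_1}(\x_1-\x_2)\|^2\le C\|\x_1-\x_2\|^2
\qquad\text{for all }\x_1,\x_2\in\A,
\end{equation}
where $C\ge0$ and $D=1.5\alpha-4C-1/\mu>0$. With $\e_\A=\y-\Ph(\x_\A)$,
\[
\|\x-\x^k\|\le\Bigl(1-\frac{2D}{\alpha}\Bigr)^{k/2}\|\x^0-\x_\A\|
+\frac{2}{\sqrt D}\,\|\e_\A\|+\|\x_\A-\x\|.
\]
\end{cor}

This differs from the printed corollary in two respects. The coefficient of $\|\e_\A\|$ is given there as $2/(0.75\alpha-1/\mu-2C)$, which is negative; the recursion proved there yields $2/\sqrt D$. Also, the iterates are said there to converge. They do so if $\e_\A=\mathbf{0}$, but not in general.

\subsection{Example}

To see that convergence can fail, take $\cH=\A=\R$, $\cB=\R^2$, $\Ph(x)=(x,|x|/6)$ and $\y=(0,-1)$. Linearise by the right derivative, $\Ph_zh=(h,s(z)h/6)$, where $s(z)=1$ for $z\ge0$ and $s(z)=-1$ otherwise. The hypotheses of Corollary~\ref{cor:main} hold with $\alpha=\beta=1/\mu=37/36$, $C=1/9$ and $D=5/72$. The iteration reduces to $x^{n+1}=-\frac{6}{37}s(x^n)$, which alternates between two points.

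\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}
Write $\bu=\x^n-\x_\A$, $\bv=\x^{n+1}-\x_\A$, $\J=\Ph_{\x^n}$ and $\br=\e_\A^n$. By \eqref{eq:err}, the point projected in \eqref{eq:iht} is $\x_\A+\bw$, where $\bw=\bu+\mu\J^*(\br-\J\bu)$. We have
\[
\|\bv-\bw\|^2\le\|\bw\|^2
\qquad\text{and}\qquad
\mu\|\J\bu-\J\bv\|^2\le\|\bu-\bv\|^2,
\]
the first by \eqref{eq:proj} with $\z=\x_\A$, and the second by \eqref{eq:rip}, since $\bu-\bv=\x^n-\x^{n+1}$ and $\mu\beta\le1$. Expanded, these read
\begin{align*}
\|\bv\|^2&\le \phantom{-}2\ip{\bu}{\bv}-2\mu\ip{\J\bu}{\J\bv}+2\mu\ip{\br}{\J\bv},\\
\mu\|\J\bu\|^2+\mu\|\J\bv\|^2&\le-2\ip{\bu}{\bv}+2\mu\ip{\J\bu}{\J\bv}+\|\bu\|^2+\|\bv\|^2.
\end{align*}
Add them and divide by $\mu$:
\begin{equation}
\label{eq:key}
\|\J\bu\|^2+\|\J\bv\|^2\le\tfrac1\mu\|\bu\|^2+2\ip{\br}{\J\bv}.
\end{equation}
Since $2\ip{\br}{\J\bv}\le2\|\br\|^2+\frac12\|\J\bv\|^2$, the lower bound in \eqref{eq:rip} now gives $\alpha\|\bu\|^2+\frac\alpha2\|\bv\|^2\le\frac1\mu\|\bu\|^2+2\|\br\|^2$, that is,
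\begin{equation}
\label{eq:rec}
\|\x^{n+1}-\x_\A\|^2\le a\|\x^n-\x_\A\|^2+b\|\e_\A^n\|^2.
\end{equation}
Induction gives \eqref{eq:main}. For $\x^0=\mathbf{0}$ it follows that $\|\x-\x^k\|\le a^{k/2}\|\x_\A\|+\sqrt{\epsilon^k}+\|\x_\A-\x\|$, which gives \eqref{eq:count}.
\end{proof}

Inequality \eqref{eq:key} also explains the constant $1.5$. Each term on the left supplies one $\alpha$, and half of the second term is spent on the noise. If we spend a fraction $t\in(0,1)$ instead, using $2\ip{\br}{\J\bv}\le\|\br\|^2/t+t\|\J\bv\|^2$, we obtain \eqref{eq:rec} with
\[
a=\frac{1}{1-t}\Bigl(\frac1{\mu\alpha}-1\Bigr),\qquad b=\frac{1}{\alpha t(1-t)}.
\]
With these constants and $t<2-1/(\mu\alpha)$, the theorem holds in the larger range $\beta\le1/\mu<2\alpha$. For linear observations this range is known from Golbabaee and Davies \cite{GD}. The factor $2$ cannot be increased: for $\A=\{0,1\}\subset\R$, $\Ph$ the identity and $y=x=1$, we have $\alpha=\beta=1$, and if $1/\mu>2$ the iteration never leaves $0$.

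\subsection{Proof of Corollary \ref{cor:main}}

\begin{proof}
We deduce this from \eqref{eq:rec} as in \cite{Bnonlin}. Taking $\x_1=\x^n$ and $\x_2=\x_\A$ in \eqref{eq:lin} gives $\|\e_\A^n-\e_\A\|^2\le C\|\x^n-\x_\A\|^2$, so $\|\e_\A^n\|^2\le2\|\e_\A\|^2+2C\|\x^n-\x_\A\|^2$. As $a+2bC=1-2D/\alpha\in[0,1)$, we get
\[
\|\x^{n+1}-\x_\A\|^2\le\Bigl(1-\frac{2D}\alpha\Bigr)\|\x^n-\x_\A\|^2+\frac8\alpha\|\e_\A\|^2.
\]
Hence $\|\x^k-\x_\A\|^2\le(1-2D/\alpha)^k\|\x^0-\x_\A\|^2+4\|\e_\A\|^2/D$. Take square roots and apply the triangle inequality.
\end{proof}

\section{Iterative Hard Thresholding for Non-Linear Optimisation}
\label{sec:opt}

Now let $\A$ be a union of subspaces, again with a projection $P_\A$. Let $f:\cH\to[0,\infty)$ be Fr\'echet differentiable, with a minimiser $\x_{opt}$ over $\A$. The algorithm becomes
\[
\x^0=\mathbf{0},\qquad \x^{n+1}=P_\A\bigl(\x^n-\tfrac\mu2\nabla f(\x^n)\bigr).
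\]
In \cite{Bnonlin} it is analysed by a separate method, which projects the gradient onto a sum of three subspaces and bounds its norm. We show that it obeys the recursion \eqref{eq:rec}, with $f(\x_{opt})$ as the error term.

\subsection{The Performance Bound}

\begin{thm}
\label{thm:opt}
Suppose that
\begin{equation}
\label{eq:rsc}
\alpha\|\x_1-\x_2\|^2\le f(\x_1)-f(\x_2)-\ip{\nabla f(\x_2)}{\x_1-\x_2}\le\beta\|\x_1-\x_2\|^2
\end{equation}
for all $\x_1,\x_2\in\cH$ with $\x_1-\x_2\in\A+\A$, and that $\beta\le1/\mu<1.5\alpha$. Then, with $a=2/(\mu\alpha)-2$,
\[
\|\x^k-\x_{opt}\|^2\le a^k\|\x_{opt}\|^2+\frac{4\mu}{3\mu\alpha-2}\,f(\x_{opt}).
\]
\end{thm}

Theorem 5 of \cite{Bnonlin} assumes \eqref{eq:rsc} on $\A+\A+\A$, and its bound requires $c=4(1-\mu\alpha)<1$, that is, $1/\mu<\frac43\alpha$. In that range $a\le c$ and $3\mu\alpha-2\ge1-c$. So once $c^{k/2}\|\x_{opt}\|\le\delta f(\x_{opt})$, which is the iteration count given there, Theorem~\ref{thm:opt} yields for every $\x\in\cH$
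\begin{equation}
\label{eq:second}
\|\x^k-\x\|\le2\sqrt{\frac{\mu}{1-c}}\,\sqrt{f(\x_{opt})}+\delta f(\x_{opt})+\|\x-\x_{opt}\|.
\end{equation}

In \cite{Bnonlin} the square root on $f(\x_{opt})$ is missing. It cannot be omitted. Let $\A$ be the union of the coordinate axes in $\R^2$, and for $\lambda>0$ let
\[
f(x_1,x_2)=\lambda\bigl(4(x_1-6)^2+5(x_2-5)^2+1\bigr),\qquad
\alpha=4\lambda,\quad\beta=1/\mu=5\lambda.
\]
The gradient step sends each point $(0,x_2)$ to $(4.8,5)$, so $\x^k=(0,5)$ for all $k\ge1$, whereas $\x_{opt}=(6,0)$ and $f(\x_{opt})=126\lambda$. For $\x=\x_{opt}$, the bound without the square root would read $\sqrt{61}\le252\sqrt\lambda+126\delta\lambda$, which is false for small $\lambda$.

\subsection{Proof of Theorem \ref{thm:opt}}

\begin{proof}
Write $\bu=\x^n-\x_{opt}$, $\bv=\x^{n+1}-\x_{opt}$ and $\g=\nabla f(\x^n)$. The nearest-point inequality $\|\bv-\bw\|^2\le\|\bw\|^2$, now with $\bw=\bu-\frac\mu2\g$, and the two sides of \eqref{eq:rsc} with $\x_2=\x^n$ give
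\begin{align*}
\tfrac1\mu\|\bv\|^2&\le\tfrac2\mu\ip{\bu}{\bv}-\ip{\g}{\bv},\\
f(\x^{n+1})-f(\x^n)&\le\tfrac1\mu\|\bu-\bv\|^2+\ip{\g}{\bv-\bu},\\
f(\x^n)-f(\x_{opt})&\le-\alpha\|\bu\|^2+\ip{\g}{\bu}.
\end{align*}
Their sum is the standard estimate (compare \cite[Chapter 3]{JK} and \cite{LB})
\[
f(\x^{n+1})\le f(\x_{opt})+\bigl(\tfrac1\mu-\alpha\bigr)\|\bu\|^2.
\]
Let $\m$ be the midpoint of $\x^{n+1}$ and $\x_{opt}$. Since $\pm\bv/2\in\A+\A$, the lower bound in \eqref{eq:rsc} applies with $\x_2=\m$ and $\x_1$ equal to either endpoint. Adding the two instances cancels the gradient, and as $f(\m)\ge0$,
\[
\tfrac\alpha2\|\bv\|^2\le f(\x^{n+1})+f(\x_{opt})-2f(\m)
\le\bigl(\tfrac1\mu-\alpha\bigr)\|\bu\|^2+2f(\x_{opt}).
\]
Thus $\|\bv\|^2\le a\|\bu\|^2+bf(\x_{opt})$ with $b=4/\alpha$. Iterate, and use $b/(1-a)=4\mu/(3\mu\alpha-2)$.
\end{proof}

\section{Conclusions}

The recovery theorem for IHT with non-linear observations follows from the sum of two inequalities: the new iterate is at least as close to the point being projected as the target is, and the step obeys the upper RIP bound. This keeps the directness of Foucart's argument while using the RIP only on differences of points of $\A$. It reproduces Blumensath's constants exactly, and a different weight on the noise term extends the result to $\beta\le1/\mu<2\alpha$. The optimisation problem over a union of subspaces satisfies the same recursion, and needs restricted convexity only on sums of two subspaces.

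\begin{thebibliography}{99}

\bibitem{Bsub}
T.~Blumensath, Sampling and reconstructing signals from a union of linear subspaces, \emph{IEEE Trans. Inform. Theory} 57 (2011). arXiv:0911.3514.

\bibitem{Bnonlin}
T.~Blumensath, Compressed sensing with nonlinear observations and related nonlinear optimisation problems, arXiv:1205.1650 (2012).

\bibitem{BD}
T.~Blumensath and M.~E.~Davies, Iterative hard thresholding for compressed sensing, \emph{Appl. Comput. Harmon. Anal.} 27 (2009). arXiv:0805.0510.

\bibitem{CRT}
E.~Cand\`es, J.~Romberg and T.~Tao, Stable signal recovery from incomplete and inaccurate measurements, \emph{Comm. Pure Appl. Math.} 59 (2006).

\bibitem{CM}
J.~Chen and A.~Maleki, Instance optimal sparse recovery from nonlinear observations: a unified framework, arXiv:2609.02120 (2026).

\bibitem{Donoho}
D.~Donoho, Compressed sensing, \emph{IEEE Trans. Inform. Theory} 52 (2006).

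\bibitem{Foucart}
S.~Foucart, Sparse recovery algorithms: sufficient conditions in terms of restricted isometry constants, in \emph{Approximation Theory XIII: San Antonio 2010}, Springer, 2012.

\bibitem{FGJR}
S.~Foucart, R.~Gribonval, L.~Jacques and H.~Rauhut, Jointly low-rank and bisparse recovery: questions and partial answers, arXiv:1902.04731 (2019).

\bibitem{GK}
R.~Garg and R.~Khandekar, Gradient descent with sparsification: an iterative algorithm for sparse recovery with restricted isometry property, in \emph{Proc. ICML}, 2009.

\bibitem{GD}
M.~Golbabaee and M.~E.~Davies, Inexact gradient projection and fast data driven compressed sensing, arXiv:1706.00092 (2017).

\bibitem{JK}
P.~Jain and P.~Kar, Non-convex optimization for machine learning, arXiv:1712.07897 (2017).

\bibitem{LB}
H.~Liu and R.~Foygel Barber, Between hard and soft thresholding: optimal iterative thresholding algorithms, arXiv:1804.08841 (2018).

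\bibitem{SH}
V.~Shah and C.~Hegde, Solving linear inverse problems using GAN priors: an algorithm with provable guarantees, arXiv:1802.08406 (2018).

\end{thebibliography}

\end{document}
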